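\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\U{{\bf U}}
\def\Q{{\bf Q}}
\def\hb{\hfill$\Box$\medskip}

\title{A short proof of Wang's theorem on Anosov's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
{\it W. Wang showed that a bumpy Finsler $n$-sphere with reversibility $\lambda$ and flag
curvature $\left(\frac{\lambda}{\lambda+1}\right)^2<K\le 1$ has at least $2[\frac{n+1}{2}]$
prime closed geodesics. We give a short proof, by comparing the constant terms of the Morse series
and the Poincar\'e series at $t=1$. It uses no common index jump and no symplectic normal forms,
and it does not assume the mean index identity. The curvature condition serves only to make all
mean indices at least one.}
\end{abstract}

{\bf Running head}: A short proof of Wang's theorem

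\section{Introduction and main results}

The subject of this note is the number of closed geodesics on a Finsler sphere $S^n$, $n\ge2$.
We begin with the terminology.

\medskip
{\bf Definition 1.1.} {\it A {\rm Finsler metric} on a manifold $M$ is a function
$F:TM\to[0,\infty)$ that is positively homogeneous of degree one on each fibre and such that,
away from the zero section, $F$ is smooth and $F^2$ has positive definite fibrewise Hessian.
For compact $M$, its {\rm reversibility} is $\lambda=\max\{F(-X)\mid F(X)=1\}$.}

\medskip
The iterates of a closed geodesic $c:\R/\Z\to S^n$ are the curves $c^m(\tau)=c(m\tau)$, $m\ge1$,
and $c$ is {\it prime} if it is not of the form $d^m$ with $m\ge2$. We count prime closed geodesics
up to translation of the parameter. Write $i(c)$ for the Morse index,
$\hat i(c)=\lim_{m\to\infty}i(c^m)/m$ for the mean index, and $P_c\in{\rm Sp}(2n-2)$ for the
linearized Poincar\'e map. The metric is {\it bumpy} if all closed geodesics, iterates included, are
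non-degenerate. Equivalently, no $P_c$ has a root of unity as an eigenvalue.

Katok \cite{Kat} constructed bumpy Finsler metrics on $S^n$ with exactly $2[\frac{n+1}{2}]$ prime
closed geodesics (see \cite{Zil}). Anosov's conjecture \cite{Ano} asserts that no Finsler metric on
$S^n$ has fewer. Our aim is a simple proof of the following case, which is the main theorem of
\cite{Wan}.

\medskip
{\bf Theorem 1.2.} (W. Wang) {\it Let $F$ be a bumpy Finsler metric on $S^n$ whose reversibility
$\lambda$ and flag curvature $K$ satisfy $\left(\frac{\lambda}{\lambda+1}\right)^2<K\le 1$.
Then $F$ has at least $2[\frac{n+1}{2}]$ prime closed geodesics.}

\medskip
The pinching implies $\hat i(c)\ge n-1$ for all $c$, so Theorem 1.2 is contained in the next statement.

\medskip
{\bf Theorem 1.3.} {\it Let $F$ be a bumpy Finsler metric on $S^n$ such that $\hat i(c)\ge1$ for
every prime closed geodesic $c$. Then $F$ has at least $2[\frac{n+1}{2}]$ prime closed geodesics.}

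\medskip
{\bf Remark 1.4.} Bangert and Long \cite{BaL} proved Anosov's conjecture for $n=2$.
Wang's proof of Theorem 1.2 combines the common index jump theorem of Long and Zhu \cite{LoZ} with
Rademacher's mean index identity \cite{Rad1}. The jump yields all but two of the geodesics, and each
of the last two needs its own argument. Duan, Long and Wang \cite{DLW} replaced the pinching by
$i(c)\ge1$ for even $n$ and $i(c)\ge2$ for odd $n$, using two complementary jumps from an enhanced
form of that theorem. Versions for Reeb flows, also based on recurrence of indices, are in
\cite{AM1}, \cite{GG}, \cite{GGM} and \cite{AM2}. In \cite{AM2}, Abreu and Macarini express the lower
bound through the deviation of a partial sum of Betti numbers from its linear growth. The constant
term (\ref{4.4}) plays that role here. The papers \cite{Wan} and \cite{DLW} also contain stability
results, which we do not treat.

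The closest work is that of Fan and Zhao \cite{FaZ}. They proved the analogue of Theorem 1.3 for
closed characteristics on star-shaped hypersurfaces in $\R^{2n}$, with the same threshold $1$ for
the mean index. In that setting their Section 4 gives the counterpart of our inequality (\ref{5.1}).
They construct a common index jump, derive a reflection formula for the Morse numbers around it,
compare alternating sums over two windows, minimize the Morse remainder, and finally count
densities. What is new in this note is the method: a single limit replaces all of these steps, and
the iterates of different geodesics never have to be synchronized.

\medskip
The proof uses the Morse inequalities, Bott's iteration formula and Weyl's equidistribution theorem.
On a bumpy sphere the error $i(c^m)-m\hat i(c)$ has average zero. Hence the contribution of $c$ to
the Morse series is a geometric series up to $o(1)$ as $t=e^{-s}\to1$, and its constant term in $s$ is
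$-\frac12$ or $0$. The constant term of the Poincar\'e series is $-[\frac{n+1}{2}]$, and the Morse
inequalities compare the two. This carries Rademacher's comparison of growth rates in \cite{Rad1}
one order further. Expanding a sum of geometric series at $t=1$ is a classical device for partitions
of the integers into arithmetic progressions, cf.\ \cite{Fra}.

Throughout, $\N_0=\{0,1,2,\dots\}$, $\U$ is the unit circle in the complex plane, $[a]$ is the
integer part of $a$, and $\{a\}=a-[a]$. We always write $t=e^{-s}$ with $s>0$, and the symbols
$o(1)$, $O(s)$, $O(s^2)$ refer to $s\to0$.

\section{Morse inequalities for closed geodesics}

In Sections 2--4 we make the following assumption.

\medskip
{\bf (H) The metric $F$ on $S^n$ is bumpy and has finitely many prime closed geodesics, all of
positive mean index.}

\medskip
For a prime closed geodesic $c$, call the iterate $c^m$ {\it good} if $i(c^m)-i(c)$ is even. Put
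\[
f_c(t)=\sum_{m\ge1,\ c^m\ {\rm good}}t^{\,i(c^m)},\qquad M(t)=\sum_{c\ {\rm prime}}f_c(t).
\]
By (H) these series converge for $0<t<1$. Let $\Lambda$ be the free loop space of $S^n$, let
$\Lambda^0$ be the set of constant loops, and put
$P(t)=\sum_q\dim H_q(\Lambda/S^1,\Lambda^0/S^1;\Q)\,t^q$.

In the Morse theory of the energy on $\Lambda/S^1$, a good iterate contributes one copy of $\Q$ in
the degree given by its index, and the other iterates contribute nothing. So $M(t)$ is the Morse
series, and we have the following standard facts.

\medskip
{\bf Theorem 2.1.} (Rademacher; for (i) see Satz 6.11 and Theorem 6.1 of \cite{Rad2}, for (ii)
Theorem 2.4 and Remark 2.5 of \cite{Rad1})

{\it (i) There is a power series $R(t)$ with non-negative coefficients such that
\begin{equation}\label{2.1}
M(t)=P(t)+(1+t)R(t).
\end{equation}

(ii) With $D=n-1$ for odd $n$ and $D=2(n-1)$ for even $n$,}
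\begin{equation}\label{2.2}
P(t)=\frac{t^{n-1}}{1-t^2}+\frac{t^{n-1+D}}{1-t^D}.
\end{equation}

For a power series $G$, let $G^+$ consist of its terms of degree $\equiv n-1\pmod2$, and let
$G^-=G-G^+$. Since $D$ is even, $P=P^+$.

\medskip
{\bf Lemma 2.2.} {\it For $0<t<1$,}
\begin{equation}\label{2.3}
|M^+(t)-M^-(t)-P(t)|\le(t^{-1}-1)\,M^-(t).
\end{equation}

{\bf Proof.} The coefficients of $R$ are at most those of $M$, so $R(t)$ converges.
Splitting (\ref{2.1}) by parity gives
\[
M^+-P=R^++tR^-,\qquad M^-=tR^++R^-.
\]
Thus the left side of (\ref{2.3}) is $(1-t)\,|R^+-R^-|$ and the right side is
$(1-t)(R^++t^{-1}R^-)$. The claim follows from $R^\pm(t)\ge0$. \hb

\section{Iterates of a single closed geodesic}

We use Bott's formula in its classical form.

\medskip
{\bf Theorem 3.1.} (Bott \cite{Bot}; for Finsler metrics see \cite{Rad2}, \cite{Rad5})
{\it For every closed geodesic $c$ there is a function $I:\U\to\N_0$, locally constant outside the
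spectrum of $P_c$, such that $I(\bar z)=I(z)$ and $i(c^m)=\sum_{z^m=1}I(z)$ for all $m\ge1$.}

\medskip
The next lemma says that in $f_c$ we may replace $i(c^m)$ by $m\hat i(c)$.

\medskip
{\bf Lemma 3.2.} {\it Let $c$ be a prime closed geodesic and $\alpha=\hat i(c)$. There is
$k=k(c)\in\{1,2\}$ such that $c^m$ is good exactly when $m\equiv1\pmod k$, and}
\begin{equation}\label{3.1}
f_c(t)=\frac{t^{\alpha}}{1-t^{k\alpha}}+o(1).
\end{equation}

{\bf Proof.} Let $e^{\pm2\pi\sqrt{-1}\theta_j}$, $1\le j\le r$, be the distinct eigenvalues of $P_c$
on $\U$, where $r\ge0$. As $F$ is bumpy, the $\theta_j$ are irrational, and we take them in
$(0,\frac12)$. By Theorem 3.1 there are integers $a_0,\dots,a_r$ such that
\[
I(e^{2\pi\sqrt{-1}y})=a_0+\sum_{j:\ |y|<\theta_j}a_j
\qquad\mbox{for all rational }y\in[-\tfrac12,\tfrac12].
\]
The interval $(-\theta_j,\theta_j)$ contains $2[m\theta_j]+1$ multiples of $1/m$. Hence
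\begin{equation}\label{3.2}
i(c^m)=ma_0+\sum_{j=1}^ra_j\bigl(2[m\theta_j]+1\bigr).
\end{equation}
In particular $i(c^m)-i(c)\equiv(m-1)a_0\pmod2$. This proves the first assertion, with $k=1$ for
even $a_0$ and $k=2$ for odd $a_0$.

Formula (\ref{3.2}) also gives $\alpha=a_0+2\sum_{j=1}^ra_j\theta_j$ and
\[
i(c^m)-m\alpha=\sum_{j=1}^ra_j\bigl(1-2\{m\theta_j\}\bigr).
\]
Let $\varepsilon_l$ be the value of this difference at $m=1+kl$, $l\in\N_0$. The sequence
$(\varepsilon_l)$ is bounded. Since $k\theta_j$ is irrational, Weyl's theorem \cite{Wey} says that
$(\theta_j+lk\theta_j)_{l\ge0}$ is equidistributed modulo $1$, so its fractional parts have average
$\frac12$. Therefore $S_l=\varepsilon_0+\dots+\varepsilon_l$ satisfies $S_l/(l+1)\to0$.
Since $(1-x)^2\sum_{l\ge0}(l+1)x^l=1$, it follows that
\begin{equation}\label{3.3}
(1-x)\sum_{l\ge0}\varepsilon_lx^l=(1-x)^2\sum_{l\ge0}S_lx^l\longrightarrow0
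\qquad\mbox{as }x\uparrow1.
\end{equation}
Now take $x=t^{k\alpha}$. We have $t^{\varepsilon_l}=1-s\varepsilon_l+O(s^2)$ uniformly in $l$, and so
\[
f_c(t)=t^\alpha\sum_{l\ge0}x^l\,t^{\varepsilon_l}
=\frac{t^\alpha}{1-x}-\frac{s\,t^\alpha}{1-x}\Bigl((1-x)\sum_{l\ge0}\varepsilon_lx^l+O(s)\Bigr).
\]
The factor $st^\alpha/(1-x)$ tends to $1/(k\alpha)$, and the bracket tends to $0$ by (\ref{3.3}). \hb

\section{A mean index inequality on $(S^n,F)$}

Let $\mathcal C^+$ be the set of prime closed geodesics with $i(c)\equiv n-1\pmod2$, and let
$\mathcal C^-$ be the set of the remaining ones. By the definition of a good iterate,
$M^\pm=\sum_{c\in\mathcal C^\pm}f_c$. Let $p^\pm$ be the number of $c\in\mathcal C^\pm$ with $k(c)=1$.

\medskip
{\bf Theorem 4.1.} {\it Under assumption {\rm (H)},}
\begin{equation}\label{4.1}
\left|\,2\left[\frac{n+1}{2}\right]-p^++p^-\right|\le\sum_{c\in\mathcal C^-}\frac{2}{k(c)\,\hat i(c)}.
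\end{equation}

{\bf Proof.} For real $a$ and $b>0$,
\begin{equation}\label{4.2}
\frac{t^a}{1-t^b}=\frac1{bs}+\frac12-\frac ab+O(s).
\end{equation}
Applied to (\ref{3.1}), this gives
\begin{equation}\label{4.3}
f_c(t)=\frac{1}{k(c)\,\hat i(c)\,s}+\frac12-\frac1{k(c)}+o(1).
\end{equation}
The constant term is $-\frac12$ if $k(c)=1$ and $0$ if $k(c)=2$. Applied to (\ref{2.2}), formula
(\ref{4.2}) shows that the constant term of $P$ is
\begin{equation}\label{4.4}
\Bigl(\frac12-\frac{n-1}{2}\Bigr)+\Bigl(\frac12-\frac{n-1+D}{D}\Bigr)
=-\frac{n-1}{2}-\frac{n-1}{D}=-\left[\frac{n+1}{2}\right].
\end{equation}
Insert these expansions and $t^{-1}-1=s+O(s^2)$ into (\ref{2.3}). For a constant $\rho$ we obtain
\[
\left|\,\frac{\rho}{s}-\frac{p^+-p^-}{2}+\left[\frac{n+1}{2}\right]+o(1)\right|
\le\sum_{c\in\mathcal C^-}\frac{1}{k(c)\,\hat i(c)}+o(1).
\]
The right side stays bounded as $s\to0$, which forces $\rho=0$. Passing to the limit and
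multiplying by $2$ gives (\ref{4.1}). \hb

{\bf Remark 4.2.} Written out, the equation $\rho=0$ is Rademacher's mean index identity \cite{Rad1},
\[
\sum_{c\in\mathcal C^+}\frac{1}{k(c)\,\hat i(c)}-\sum_{c\in\mathcal C^-}\frac{1}{k(c)\,\hat i(c)}
=\frac12+\frac1D .
\]

\section{Proofs of the main results}

{\bf Proof of Theorem 1.3.} We may assume that the number of prime closed geodesics is finite.
Then (H) holds, and Theorem 4.1 gives
\begin{equation}\label{5.1}
2\left[\frac{n+1}{2}\right]\le p^+
+\sum_{c\in\mathcal C^-,\ k(c)=1}\Bigl(\frac{2}{\hat i(c)}-1\Bigr)
+\sum_{c\in\mathcal C^-,\ k(c)=2}\frac{1}{\hat i(c)}.
\end{equation}
Since $\hat i(c)\ge1$, every term of the two sums is at most $1$. So the right side is at most
$\#\mathcal C^++\#\mathcal C^-$, the number of prime closed geodesics. \hb

{\bf Proof of Theorem 1.2.} We use the same geometric input as \cite{Wan}, namely two estimates
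from \cite{Rad3} (see also Lemma 2 of \cite{Rad4}).
\begin{itemize}
\item[(a)] On a compact simply connected Finsler manifold with
$\left(\frac{\lambda}{\lambda+1}\right)^2<K\le1$, every closed geodesic has length at least
$\pi(1+\frac1\lambda)$.
\item[(b)] On an $n$-dimensional Finsler manifold with $K\ge\delta>0$, a closed geodesic of length
greater than $m\pi/\sqrt\delta$, where $m$ is a positive integer, has index at least $m(n-1)$.
\end{itemize}
By compactness, $\delta=\min K>\left(\frac{\lambda}{\lambda+1}\right)^2$. For any closed geodesic
$c$, the length of $c^m$ is then at least $m\pi(1+\frac1\lambda)>m\pi/\sqrt\delta$ by (a).
Hence $i(c^m)\ge m(n-1)$ by (b). Thus $\hat i(c)\ge n-1\ge1$, and Theorem 1.3 applies. \hb

\begin{thebibliography}{Rad5}

\bibitem[AM1]{AM1} M. Abreu and L. Macarini, Multiplicity of periodic orbits for dynamically convex
contact forms. {\it J. Fixed Point Theory Appl.} 19 (2017), 175--204.

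\bibitem[AM2]{AM2} M. Abreu and L. Macarini, Multiplicity of closed Reeb orbits on contact manifolds
with periodic equivariant symplectic homology. arXiv:2607.01219 (2026).

\bibitem[Ano]{Ano} D. V. Anosov, Geodesics in Finsler geometry. {\it Proc. I.C.M. (Vancouver, 1974)},
Vol. 2, 293--297.

\bibitem[BaL]{BaL} V. Bangert and Y. Long, The existence of two closed geodesics on every Finsler
2-sphere. {\it Math. Ann.} 346 (2010), 335--366.

\bibitem[Bot]{Bot} R. Bott, On the iteration of closed geodesics and the Sturm intersection theory.
{\it Comm. Pure Appl. Math.} 9 (1956), 171--206.

\bibitem[DLW]{DLW} H. Duan, Y. Long and W. Wang, The enhanced common index jump theorem for
symplectic paths and non-hyperbolic closed geodesics on Finsler manifolds.
{\it Calc. Var. Partial Differential Equations} 55 (2016), Art. 145. arXiv:1510.02872.

\bibitem[FaZ]{FaZ} Z. Fan and Z. Zhao, A mean index criterion for multiple closed characteristics
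(also listed as: Multiple closed characteristics on compact star-shaped hypersurfaces under mean
index conditions). arXiv:2611.30783 (2026).

\bibitem[Fra]{Fra} A. S. Fraenkel, A characterization of exactly covering congruences.
{\it Discrete Math.} 4 (1973), 359--366.

\bibitem[GG]{GG} V. L. Ginzburg and B. Z. G\"urel, Lusternik--Schnirelmann theory and closed Reeb
orbits. {\it Math. Z.} 295 (2020), 515--582.

\bibitem[GGM]{GGM} V. L. Ginzburg, B. Z. G\"urel and L. Macarini, Multiplicity of closed Reeb orbits
on prequantization bundles. {\it Israel J. Math.} 228 (2018), 407--453. arXiv:1703.04054.

\bibitem[Kat]{Kat} A. B. Katok, Ergodic perturbations of degenerate integrable Hamiltonian systems.
{\it Izv. Akad. Nauk SSSR Ser. Mat.} 37 (1973), 539--576.

\bibitem[LoZ]{LoZ} Y. Long and C. Zhu, Closed characteristics on compact convex hypersurfaces in
$\R^{2n}$. {\it Ann. of Math.} 155 (2002), 317--368.

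\bibitem[Rad1]{Rad1} H.-B. Rademacher, On the average indices of closed geodesics.
{\it J. Differential Geom.} 29 (1989), 65--83.

\bibitem[Rad2]{Rad2} H.-B. Rademacher, {\it Morse-Theorie und geschlossene Geod\"atische}.
Bonner Math. Schriften 229 (1992).

\bibitem[Rad3]{Rad3} H.-B. Rademacher, A sphere theorem for non-reversible Finsler metrics.
{\it Math. Ann.} 328 (2004), 373--387.

\bibitem[Rad4]{Rad4} H.-B. Rademacher, Existence of closed geodesics on positively curved Finsler
manifolds. {\it Ergodic Theory Dynam. Systems} 27 (2007), 957--969. arXiv:math/0503153.

\bibitem[Rad5]{Rad5} H.-B. Rademacher, The second closed geodesic on Finsler spheres of dimension
$n>2$. {\it Trans. Amer. Math. Soc.} 362 (2010), 1413--1421. arXiv:math/0608160.

\bibitem[Wan]{Wan} W. Wang, On a conjecture of Anosov. {\it Adv. Math.} 230 (2012), 1597--1617.
arXiv:1112.5234.

\bibitem[Wey]{Wey} H. Weyl, \"Uber die Gleichverteilung von Zahlen mod.\ Eins.
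{\it Math. Ann.} 77 (1916), 313--352.

\bibitem[Zil]{Zil} W. Ziller, Geometry of the Katok examples.
{\it Ergodic Theory Dynam. Systems} 3 (1983), 135--157.

\end{thebibliography}

\end{document}
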